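\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem*{q}{Question}

\DeclareMathOperator{\Ha}{H}
\DeclareMathOperator{\spans}{span}

\title[A short proof of the failure of Nehari's theorem]{A Short Proof of the Failure of Nehari's Theorem in the Schatten Classes $S^p$, $p>4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Bampouras's theorem that, for each $p>4$, some Hankel operator on $H^2(\mathbb{T}^\infty)$ lies in the Schatten class $S^p$ and has no bounded symbol. One explicit operator works for all $p>4$, and its verification reduces to the binomial theorem and a Taylor estimate for $\sqrt{1+u}$.
\end{abstract}

\maketitle

\section{Introduction}

A multiplicative Hankel form is a form on $\ell^2$ with matrix $(\varrho_{jk})_{j,k\geq1}$, where $\varrho\in\ell^2$ and the index $jk$ is a product of integers. Recording each integer by the exponents in its prime factorization turns multiplication into addition in $\mathbb{N}_0^{(\infty)}$, the set of finitely supported sequences of nonnegative integers. These forms thereby become Hankel operators in infinitely many variables, and we treat them as such.

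Let $\mu$ be the Haar probability measure on $\mathbb{T}^\infty$, and let $H^2(\mathbb{T}^\infty)$ be the closed span in $L^2(\mu)$ of the monomials $z^\alpha$, $\alpha\in\mathbb{N}_0^{(\infty)}$. Each $\phi\in L^2(\mathbb{T}^\infty)$ determines a Hankel operator $\Ha_\phi$, which sends an analytic polynomial $f$ to the element of $H^2(\mathbb{T}^\infty)$ with Fourier coefficients
$$\widehat{\Ha_\phi f}(\alpha)=\sum_{\beta\in\mathbb{N}_0^{(\infty)}}\widehat{\phi}(\alpha+\beta)\widehat{f}(\beta),\qquad \alpha\in\mathbb{N}_0^{(\infty)}.$$
Any $\psi\in L^2(\mathbb{T}^\infty)$ with $\Ha_\psi=\Ha_\phi$ is called a symbol of this operator. Equivalently, $\widehat\psi=\widehat\phi$ on $\mathbb{N}_0^{(\infty)}$. For $p\geq 1$, the Schatten class $S^p$ is the Banach space of compact operators whose singular values are in $\ell^p$.

An operator with a bounded symbol is bounded, and in one variable Nehari \cite{Nehari} proved the converse. On $\mathbb{T}^\infty$ the converse is false, as Ortega-Cerd\`a and Seip \cite{OS} showed by a method proposed by Helson \cite{Helson2010}. Counterexamples in two variables have now been announced in \cite{LPR,MLZ}. On the other hand, Helson \cite{Helson2006} proved that Hankel operators in $S^2(H^2(\mathbb{T}^\infty))$ do have bounded symbols. This led Brevig and Perfekt \cite{BP} to the following problem.

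\begin{q}
For which $p>2$ does $S^p(H^2(\mathbb{T}^\infty))$ contain a Hankel operator with no bounded symbol?
\end{q}

They found examples for $p>(1-\log\pi/\log4)^{-1}\approx5.74$, and Bampouras \cite[Theorem 1]{Bampouras} reached every $p>4$. The latter proof starts from a reduction to a contractive inequality, taken from \cite{BP}. It tests that inequality on perturbed squares, integrates over a scale parameter against a power weight, proves that an auxiliary integral is positive, and then takes three successive limits. Ma, Lu and Zu \cite[Theorem 1.4(2)]{MLZ} gave a second proof, which they describe as based on determinants of matrices of independent linear forms. They also strengthened the statement to the one below. Our contribution is a simpler proof of it.

\begin{theo}\label{thm:main}
There is $\phi\in H^2(\mathbb{T}^\infty)$ such that $\Ha_\phi\in S^p(H^2(\mathbb{T}^\infty))$ for all $p>4$, while $\Ha_\phi$ has no bounded symbol. In fact, it has no symbol in $L^r(\mathbb{T}^\infty)$ for any $2<r\leq\infty$.
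\end{theo}

Given $0<t<1$ and an integer $m\geq1$, we write down an analytic polynomial $F$ without constant term such that
\begin{equation}\label{eq:main}
\|F\|_{L^2}=1,\qquad \|\Ha_F\|_{S^p}^p=2(1+t^p)^m,\qquad \|F\|_{L^1}\leq\Bigl(1-\frac{t^4}{16}\Bigr)^m.
\end{equation}
The theorem then follows because $t^p=o(t^4)$ as $t\to0$ when $p>4$. To obtain $F$, we expand the product
$$\prod_{j=1}^m\Bigl(\sqrt{1-t^2}+t\,\frac{x_j+y_j}{\sqrt2}\Bigr)$$
into $2^m$ terms and multiply each term by a new variable of its own. This step is the new ingredient. For the product itself, each factor changes both the Hankel norm and the $L^1$ norm by an amount of order $t^2$, and the extra variables remove these contributions. The singular values of $\Ha_F$ can be read off from one algebraic identity, and the $L^1$ bound comes down to a single integral over the circle. We need neither the reduction and the auxiliary integral used in \cite{Bampouras}, nor any information about the Hankel matrices or the moments of determinants.

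The other ingredients have appeared before. Products of the sums $x_j+y_j$, and testing a symbol against a polynomial of small $L^1$ norm, go back to \cite{Helson2010,OS} and were brought to Schatten classes in \cite{BP}. The orthonormal system $e_S$ below and the splitting into $2\times2$ blocks are adapted from \cite{Bampouras}. Summing polynomials with bounded Hankel norms and vanishing $L^1$ norms, so as to exclude symbols in $L^r$, is also the scheme of \cite[Section 2]{MLZ}. Attaching independent unimodular variables to the terms of a sum is the usual device for producing a square function, as in Khinchin's inequality.

Finally, by \cite[Theorem 1.4(1)]{MLZ}, every Hankel operator in $S^4(H^2(\mathbb{T}^\infty))$ has a bounded symbol, so the range $p>4$ is optimal. None of the results quoted above is used in the proof.

\section{Proof of Theorem \ref{thm:main}}

Fix $0<t<1$ and $m\geq1$. The letters $R,S,T$ will denote subsets of $\{1,\dots,m\}$. Choose $2m+2^m$ distinct coordinates of $z\in\mathbb{T}^\infty$ and name them $x_1,y_1,\dots,x_m,y_m$ and $w_S$, one for each $S$. Put
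$$L_j=\frac{x_j+y_j}{\sqrt2},\qquad e_S=\prod_{j\in S}L_j,\qquad c_S=t^{|S|}(1-t^2)^{(m-|S|)/2},$$
with $e_\emptyset=1$, and define
$$F=\sum_S c_S\,w_S\,e_S,\qquad g_T=\sum_{S\supseteq T}c_S\,w_S\,e_{S\setminus T}.$$
We verify the three assertions of \eqref{eq:main} in order.

The polynomials $e_R$ and $w_Se_R$ have $L^2$ norm one, and no two of them share a monomial, so together they form an orthonormal system. A given $w_Se_R$ can occur in $g_T$ only if $T=S\setminus R$. Hence all the functions $e_T$ and $g_T$ are mutually orthogonal, and by the binomial theorem
\begin{equation}\label{eq:g}
\|g_T\|_{L^2}^2=\sum_{S\supseteq T}t^{2|S|}(1-t^2)^{m-|S|}=t^{2|T|}.
\end{equation}
In particular, $F=g_\emptyset$ has norm one.

Since $F$ has degree at most one in each variable, the matrix entry $\widehat F(\alpha+\beta)$ of $\Ha_F$ is the coefficient of $z^\alpha\zeta^\beta$ in the polynomial $F(z+\zeta)$. As $w_S$ and $L_j$ are linear,
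\begin{align*}
F(z+\zeta)&=\sum_S c_S\bigl(w_S(z)+w_S(\zeta)\bigr)\prod_{j\in S}\bigl(L_j(z)+L_j(\zeta)\bigr)\\
&=\sum_T\bigl(g_T(z)e_T(\zeta)+e_T(z)g_T(\zeta)\bigr).
\end{align*}
All the coefficients are real, so this identity says that
$$\Ha_Ff=\sum_T\bigl(\langle f,e_T\rangle g_T+\langle f,g_T\rangle e_T\bigr).$$
Thus $\Ha_F$ preserves each of the mutually orthogonal planes $\spans\{e_T,g_T\}$ and vanishes on the orthogonal complement of their sum. By \eqref{eq:g}, the vectors $e_T$ and $t^{-|T|}g_T$ form an orthonormal basis of such a plane, in which $\Ha_F$ has the matrix
$$\begin{pmatrix}0&t^{|T|}\\ t^{|T|}&0\end{pmatrix}.$$
Each $T$ therefore contributes the singular value $t^{|T|}$ twice, and
$$\|\Ha_F\|_{S^p}^p=2\sum_Tt^{p|T|}=2(1+t^p)^m.$$

To estimate the $L^1$ norm, observe that $|L_j|^2=1+\operatorname{Re}(x_j\overline{y_j})$ on the torus. The mean of $|F|^2$ over the variables $w_S$ alone is therefore
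$$\sum_Sc_S^2|e_S|^2=\prod_{j=1}^m\bigl(1-t^2+t^2|L_j|^2\bigr)=\prod_{j=1}^m\bigl(1+t^2\operatorname{Re}(x_j\overline{y_j})\bigr).$$
Applying the Cauchy--Schwarz inequality in the variables $w_S$, and then integrating in the remaining ones, we obtain
$$\|F\|_{L^1}\leq\left(\frac1{2\pi}\int_0^{2\pi}\sqrt{1+t^2\cos\theta}\,d\theta\right)^m\leq\Bigl(1-\frac{t^4}{16}\Bigr)^m.$$
In the last step we integrated, with $u=t^2\cos\theta$, the inequality
$$\sqrt{1+u}\leq1+\frac u2-\frac{u^2}8+\frac{u^3}{16},\qquad u>-1,$$
which holds by Taylor's theorem because the fourth derivative of $\sqrt{1+u}$ is negative. This proves \eqref{eq:main}.

Now, for $n\geq1$, let $F_n$ be the polynomial obtained with $t=2^{-n}$ and $m=n16^n$, using disjoint sets of coordinates for different $n$. The $F_n$ have no constant term, so they are orthonormal. By \eqref{eq:main},
\begin{equation}\label{eq:n}
\|\Ha_{F_n}\|_{S^p}^p\leq2\exp\bigl(n2^{-(p-4)n}\bigr),\qquad \|F_n\|_{L^1}\leq e^{-n/16}.
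\end{equation}
Set
$$\phi=\sum_{n=1}^\infty\frac{F_n}{n^2}\in H^2(\mathbb{T}^\infty).$$
For each $p>4$ the first quantity in \eqref{eq:n} is bounded in $n$, so $\sum_n n^{-2}\Ha_{F_n}$ converges absolutely in $S^p$. Its sum has the same matrix as $\Ha_\phi$, and hence $\Ha_\phi\in S^p$.

Suppose that $\Ha_\phi$ has a symbol $\psi\in L^r(\mathbb{T}^\infty)$, where $2<r\leq\infty$. Since $F_n$ is an analytic polynomial, $\langle\psi,F_n\rangle=\langle\phi,F_n\rangle=n^{-2}$. H\"older's inequality and \eqref{eq:n} now give
$$\frac1{n^2}\leq\|\psi\|_{L^r}\|F_n\|_{L^2}^{2/r}\|F_n\|_{L^1}^{1-2/r}\leq\|\psi\|_{L^r}\,e^{-(1-2/r)n/16},$$
where $2/r=0$ if $r=\infty$. This is false for large $n$, and the proof is complete. \qed

\end{document}
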